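\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IK}{\mathbb{K}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Slog}{\mathcal{S}^{\log}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Lie}{\mathcal{L}_V}
\newcommand{\hC}{\widehat{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Gradient flows beyond Smale transversality]{Correlation functions of Morse gradient flows beyond Smale transversality}
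\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the correlation functions of a real analytic Morse gradient flow with nonresonant critical points have a complete asymptotic expansion, with no transversality assumption on the stable and unstable manifolds. The same holds for every smooth Morse gradient flow on a surface, and for every smooth Morse-Smale gradient flow. Without transversality, the decay rates need not be integer combinations of Lyapunov exponents, and the coefficients can be operators of infinite rank. In every dimension $n\geq3$, we show that the expansion can fail if either analyticity or nonresonance is dropped from the first statement.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a Morse function on a compact, oriented Riemannian manifold $(M,g)$ of dimension $n\geq1$, without boundary, and let $\varphi^t$ be its gradient flow. What does a differential form look like after it has been transported by $\varphi^t$ for a long time? As the flow concentrates forms on submanifolds, this has to be asked in the weak sense, that is, for the \emph{correlation function}
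$$C_{\psi_1,\psi_2}(t):=\int_M\varphi^{-t*}(\psi_1)\wedge\psi_2,\qquad\psi_1\in\Omega^k(M),\ \psi_2\in\Omega^{n-k}(M).$$
One wants to know whether this function has a limit, and then to describe the corrections to that limit at all orders.

For Morse-Smale flows, much is known. Harvey and Lawson~\cite{HL} found the limit for metrics adapted to $f$, and Minervini~\cite{Min} removed this restriction on the metric. Dang and Rivi\`ere~\cite[Th.~2.1]{DR19} obtained a complete expansion when the Lyapunov exponents are rationally independent. Its decay rates, the Pollicott-Ruelle resonances, are integer combinations of the exponents at a single critical point, and its coefficients are operators of finite rank. They also allowed resonant exponents if the flow is smoothly linearizable near the critical points~\cite{DR19,DR20}. Powers of $t$ may then appear, as in the examples of Frenkel, Losev and Nekrasov~\cite{FLN}. Later, they determined the resonances and their multiplicities for $\mathcal{C}^1$-linearizable flows~\cite{DR21}. Meddane~\cite{Me} continued the resolvent meromorphically for all Axiom A flows with strong transversality, with no linearization, and Jin and Tao~\cite{JT} related its poles to the local resonances of the basic sets studied in~\cite{DG}.

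All of these global results assume transversality. In the spectral approach this is built into the method, since the anisotropic spaces of Faure and Sj\"ostrand~\cite{FS} require the conormal directions of the stable and unstable manifolds to be disjoint. Yet transversality fails in examples as basic as the height function of an upright torus. The closest result that we know in this situation is due to Nicolaescu~\cite{Ni}. For an analytic Morse function and a generic analytic metric, he proved that the flow is definable in an o-minimal structure. This gives the finite volume property of~\cite{HL}, but neither a rate of convergence nor an expansion.

In this article, we remove the transversality assumption for analytic flows and for all flows on surfaces. We also show by counterexamples that it cannot be removed in general.

\section{Statement of the main results}

\subsection{Dynamical framework}
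We write $V$ for the gradient of $f$ and $\Lie$ for the Lie derivative. At a critical point $a$, the linearization of $V$ is diagonalizable, with nonzero real eigenvalues $\chi_1(a),\ldots,\chi_n(a)$ called the \textbf{Lyapunov exponents}. We set
$$\Gamma(a):=\Big\{\sum_j\alpha_j|\chi_j(a)|:\ \alpha\in\IN^n\Big\},\qquad\IN=\{0,1,2,\ldots\},$$
and we let $\IK\subset\IR$ be the field generated by the Lyapunov exponents of all the critical points. The critical values need not be distinct.

The flow is \textbf{Morse-Smale} if every unstable manifold $W^u(a)$ is transverse to every stable manifold $W^s(b)$. As in~\cite{DR19}, $(f,g)$ is a \textbf{smooth Morse pair} if $V$ is linear in some $\mathcal{C}^\infty$ chart around each critical point. We shall use Chen's Theorem~\cite{Ch}: two smooth germs of vector fields with a hyperbolic zero are smoothly conjugate as soon as they are formally conjugate. In particular, $(f,g)$ is a smooth Morse pair if the exponents at each critical point are nonresonant, for instance rationally independent.

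\subsection{Correlation function}
Let $\mathcal{D}^{\prime,k}(M)$ be the space of currents of degree $k$, and set $\hC_{\psi_1,\psi_2}(z):=\int_0^\infty e^{-zt}C_{\psi_1,\psi_2}(t)dt$ for $\re z$ large. Our main result is the following.

\begin{theo}\label{t:main}
Let $f$ be a Morse function. Assume one of the following:
\begin{enumerate}
\item[(A)] $M$, $f$ and $g$ are real analytic, and $(f,g)$ is a smooth Morse pair;
\item[(B)] $n\leq2$;
\item[(C)] the flow is Morse-Smale.
\end{enumerate}
Then there exist a finitely generated additive monoid $\Gamma\subset\IK\cap[0,\infty)$, integers $D(\lambda)\geq0$ and continuous operators $\pi_{\lambda,k}:\Omega^k(M)\to\mathcal{D}^{\prime,k}(M)$, for $\lambda\in\Gamma$ and $0\leq k\leq n$, such that, for all $\Lambda>0$, $\psi_1\in\Omega^k(M)$, $\psi_2\in\Omega^{n-k}(M)$ and $t\geq0$,
\begin{equation}\label{e:main}
C_{\psi_1,\psi_2}(t)=\sum_{\lambda\in\Gamma,\ \lambda\leq\Lambda}e^{-\lambda t}\sum_{l=0}^{D(\lambda)}\frac{t^l}{l!}\int_M(\lambda-\Lie)^l\pi_{\lambda,k}(\psi_1)\wedge\psi_2+O_{\Lambda,\psi_1,\psi_2}(e^{-\Lambda t}).
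\end{equation}
Moreover:
\begin{itemize}
\item $\hC_{\psi_1,\psi_2}$ extends meromorphically to $\IC$, with poles in $-\Gamma$;
\item $D(0)=0$, and $D(\lambda)\leq n$ for every $\lambda$ if $(f,g)$ is a smooth Morse pair;
\item in case \textup{(C)}, only $\lambda\in\bigcup_a\Gamma(a)$ contribute, and for a smooth Morse pair one has $D(\lambda)<|\{a:\lambda\in\Gamma(a)\}|$ for these $\lambda$.
\end{itemize}
\end{theo}

Cases (A) and (B) involve no transversality, and they are the point of the Theorem. In (A), the linearizing charts need not be analytic, so there is no Diophantine condition. In (B), there is no condition at all on the critical points. Case (C) is close to known results: the meromorphic continuation is then due to Meddane~\cite{Me}, and~\cite{DR21} gives the poles and the ranks of the residues for $\mathcal{C}^1$-linearizable flows. We include it because it follows from the same proof. With rationally independent exponents it gives $D\equiv0$, which is the expansion of~\cite[Th.~2.1]{DR19}. We do not reprove the statements on ranks and supports in that reference.

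\begin{coro}
Under \textup{(A)} or \textup{(B)}, $\varphi^{-t*}(\psi)$ converges exponentially fast in the sense of currents, for every smooth form $\psi$.
\end{coro}

\subsection{Optimality of the assumptions}
One could hope that the expansion holds for every Morse gradient flow, or at least for every analytic one. Both statements are false as soon as $n\geq3$.

\begin{theo}\label{t:counter}
For every $n\geq3$, there exist
\begin{enumerate}
\item a Morse function and a smooth metric on $\IS^1\times\IS^{n-1}$, all of whose Lyapunov exponents are rationally independent, and
\item a Morse trigonometric polynomial on the flat torus $\IT^n$,
\end{enumerate}
each having a correlation function of degree $k=0$ whose Laplace transform has no meromorphic extension to $\IC$. In particular, no expansion of the form~\eqref{e:main} holds for these flows.
\end{theo}

The description of the rates and of the ranks in~\cite{DR19} does not survive the loss of transversality either, and our bound on $D$ is sharp.

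\begin{theo}\label{t:new}
\begin{enumerate}
\item For the height function of the upright torus of revolution with radii $4$ and $1$, the numbers $|\chi_j(a)|$ are $1$, $1/3$ and $1/5$, but $\pi_{1/6,0}\neq0$.
\item There is a pair on $\IT^3$ satisfying \textup{(A)} for which $\pi_{\sqrt3/2,0}$ has infinite rank.
\item There is a pair on $\IT^n$ satisfying \textup{(A)} with a correlation function equivalent to $t^ne^{-nt}$.
\end{enumerate}
\end{theo}

In (1), the decay is slower than every Lyapunov exponent, in contrast with~\cite[Th.~2.2]{DR19}. In (2), the residue cannot be the spectral projector of an eigenvalue of finite multiplicity, as it is in the anisotropic space approach. We leave open whether $\varphi^{-t*}(\psi)$ always has a limit when the flow is analytic but not smoothly linearizable.

\subsection{About the proof}
We write $\hC$ as an integral over the space of orbit segments. Near a broken orbit, this space is given by equations that are smooth in the exponentials of the times spent near the critical points. This rests on Shilnikov's boundary value problem~\cite{Sh}, which was also used in~\cite{Min}. Transversality says that these equations are regular. When they are not, we resolve their singularities and deduce the meromorphic continuation, as Atiyah did for complex powers~\cite{At}.

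The equations are not analytic, even in case (A), and their expansions may diverge. They do extend to large complex domains, and so belong to a quasianalytic class. This idea is due to Ilyashenko~\cite{Il}, and a class in several variables was built by Kaiser, Rolin and Speissegger~\cite{KRS} for planar vector fields. Our resolution follows the scheme of Bierstone and Milman~\cite{BM}, which was adapted to real exponents in~\cite{DS,KRS,RS}. We need a version with partitions of unity, so we prove it in full.

\subsection{Organization of the article}
Section~\ref{s:resolution} introduces the classes of functions and proves the resolution statement. Section~\ref{s:segments} describes the space of orbit segments. Theorem~\ref{t:main} is proved in section~\ref{s:proof}, and Theorems~\ref{t:counter} and~\ref{t:new} in section~\ref{s:examples}. Two lemmas of classical analysis are proved in the appendices.

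\section{Functions of exponentials and their resolution}\label{s:resolution}

\subsection{Three classes of functions}
We use $m$ \emph{long} variables $\tau_i>0$ and $d$ \emph{bounded} variables $w_j\in\IR$. A \textbf{box} is a set $(R,\infty)^m\times(-1/R,1/R)^d$ with $R\geq1$. Boxes play the role of neighborhoods of $o:=(\infty,\ldots,\infty,0)$, and we identify functions that agree on a box. A \textbf{monomial} in $\tau_i$ is a function $\tau_i^le^{-\gamma\tau_i}$ with $l\in\IN$ and with \emph{exponent} $\gamma\in\IK\cap(0,\infty)$.

Let $\Slog$ be the class of functions
\begin{equation}\label{e:class}
F(\tau,w)=\Phi(u(\tau),w),
\end{equation}
where $u$ is a finite list of monomials and $\Phi$ is a real smooth function on a Euclidean space. Let $\cS$ be the subclass in which all the monomials have $l=0$. We set $F(\infty,w):=\Phi(0,w)$, and we call $F$ a \emph{unit} if $F(o)\neq0$. Both classes are stable under composition with smooth functions, and under the implicit function theorem in the variables $w$ (apply it to $\Phi$). These operations introduce no new monomial. The derivative $\partial_{\tau_i}F$ is a finite sum of elements of the class, each multiplied by a monomial in $\tau_i$.

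For $F\in\cS$, the Taylor series of $\Phi$ in $u$ gives a formal expansion $F\sim\sum_\alpha F_\alpha(w)e^{-\alpha\cdot\tau}$. Here each $\alpha_i$ ranges over a finitely generated monoid. The germs $F_\alpha$ depend only on $F$, since they can be obtained by expanding in $\tau_1,\ldots,\tau_m$ successively.

Next, set
$$\IH_R:=\{\tau\in\IC:\ \re\tau>R+R\log(1+|\im\tau|)\}.$$
One has $\IH_R+\IH_R\subset\IH_R$. Given $R,r,C>0$, one also has $r\IH_{R'}+\{|\zeta|\leq C\}\subset\IH_R$ for $R'$ large. Let $\cA$ be the class of those $F\in\cS$ which extend to a bounded holomorphic function on some \emph{complex box} $\IH_R^m\times\{|w_j|<1/R\}$. The next Lemma is proved in appendix~\ref{a:PL}.

\begin{lemm}\label{l:QA}
Let $F\in\cA$.
\begin{enumerate}
\item The germs $F_\alpha$ are analytic, and $F(\tau,w)-F(\infty,w)=O(\sum_ie^{-\epsilon\re\tau_i})$ on a complex box, for some $\epsilon>0$.
\item If all the $F_\alpha$ vanish, then $F=0$.
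\item Let $\beta\in\IK^m$, $\beta\geq0$. If $F_\alpha=0$ unless $\alpha\geq\beta$ componentwise, then $e^{\beta\cdot\tau}F\in\cA$.
\end{enumerate}
\end{lemm}

By (1), $\cA$ is stable under composition with analytic germs. By Cauchy's estimates and the maximum principle, it is stable under $\partial_{w_j}$ and contains the remainders of Taylor's formula in $w_j$. Finally, if $F\in\cA$, $F(o)=0$ and $\partial_{w_d}F(o)\neq0$, then the solution $w_d=h$ of $F=0$ lies in $\cA$. Indeed, $h\in\cS$, and (1) together with Rouch\'e's Theorem gives a unique small holomorphic solution on a complex box.

\subsection{Charts and covers}
Fix one of the three classes. A \textbf{morphism} is a map $\sigma:(\tau',w')\mapsto(\tau,w)$ of the form
$$\tau_i=\ell_i(\tau')+h_i(\tau',w'),\qquad w_j=k_j(\tau',w'),$$
where $\ell_i\neq0$ is a linear form with nonnegative coefficients in $\IK$, where $h_i$ and $k_j$ are in the class, and where $k_j(o)=0$. The numbers of variables may differ on the two sides. Pullback by $\sigma$ preserves the class. For $\Slog$ and $\cS$, one simply expands $\tau_i^le^{-\gamma\tau_i}$. For $\cA$, the properties of $\IH_R$ and Lemma~\ref{l:QA}(1) show that $\sigma$ maps small complex boxes into any given one. Hence morphisms can be composed.

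A \textbf{chart} is a morphism which is an injective immersion on some box. A \textbf{cutoff} is a globally defined function~\eqref{e:class} which vanishes outside a box. For the classes $\cS$ and $\cA$, we use cutoffs without powers of $\tau$. We write $\sigma_*\theta$ for $\theta\circ\sigma^{-1}$ extended by zero.

\begin{defi}
Let $Z$ be a subset of a box. A possibly infinite family of charts $(\sigma_j)$ with images in $Z$ \textbf{covers} $Z$ if the following holds. For every choice of small boxes $B_j$ in the sources, there are finitely many indices $j$, and cutoffs $\theta_j$ vanishing outside $B_j$, such that $\sum_j(\sigma_j)_*\theta_j=1$ on the intersection of $Z$ with some box. When $Z$ is a whole box, we just speak of a \textbf{cover}.
\end{defi}

If $(\sigma_j)$ is a cover and each family $(\sigma_{jl})_l$ covers $\sigma_j^{-1}(Z)$, then $(\sigma_j\circ\sigma_{jl})$ covers $Z$. To see this, first choose the $\theta_{jl}$, then boxes $B_j$ on which they give the required identity, then the $\theta_j$, and use the cutoffs $\theta_{jl}\cdot(\theta_j\circ\sigma_{jl})$. Likewise, a cover remains a cover if one adds a bounded variable on which the charts act as the identity.

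We need four elementary covers. Variables that are not mentioned are unchanged.
\begin{enumerate}
\item[(E1)] One invertible chart: a linear change of $w$, or $w_d=w_d'+h$, where $h$ is independent of $w_d$ and $h(o)=0$.
\item[(E2)] The three charts $w_d=0$ and $w_d=\pm e^{-\tau_{m+1}}$.
\item[(E3)] For $i\neq j$ and $\delta\in\IK\cap(0,\infty)$: the two charts $\tau_j=\delta\tau_i+\tau_j'$ and $\tau_i=\tau_j/\delta+\tau_i'$, and the charts $\tau_j=\delta\tau_i+c+w_{d+1}$ for $c\in\IR$.
\item[(E4)] For $\delta\in\IK\cap(0,\infty)$: the two charts $(\tau_j,w_d)=(\tau_j'+\tau_{m+1},\pm e^{-\delta\tau_j'})$, and the charts $w_d=e^{-\delta\tau_j}(c+w_d')$ for $c\in\IR$.
\end{enumerate}
It is clear that (E1) and (E2) are covers. For (E3), set $s=\tau_j-\delta\tau_i$, and for (E4), set $s=e^{\delta\tau_j}w_d$. The charts are indexed by the points $c$ of the compact interval $[-\infty,\infty]$, and a box in the chart $c$ confines $s$ to a neighborhood of $c$. Take a finite partition of unity in $s$ subordinate to these neighborhoods, constant near $\pm\infty$. Multiplying it by cutoffs in the other variables gives the $\theta_j$.

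\begin{lemm}\label{l:order}
Given finitely many linear forms in $\tau$ with coefficients in $\IK$, there is a cover by compositions of charts \textup{(E3)} such that, in each chart and for each form, the coefficients of the long variables are all $\geq0$ or all $\leq0$.
\end{lemm}

\begin{proof}
Further charts (E3) preserve this property, so it is enough to treat one form. If it contains $r\tau_i-r'\tau_j$ with $r,r'>0$, apply (E3) with $\delta=r/r'$. In each chart, the number of long variables with a nonzero coefficient decreases.
\end{proof}

\subsection{Resolution}
We call $F\in\cA$ \textbf{normal} if $F=0$, or if $F=e^{-\alpha\cdot\tau}U$ with $\alpha\in\IK^m$, $\alpha\geq0$ and $U$ a unit of $\cA$. Morphisms of class $\cA$ preserve normality.

\begin{prop}\label{p:resolution}
For every $F\in\cA$, there is a cover of class $\cA$ such that $F\circ\sigma$ is normal for each of its charts $\sigma$.
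\end{prop}

\begin{proof}
We argue by induction on $m+d$, a number that charts never increase. The case $m+d=0$ is trivial.

\emph{Step 1: reduction to $F(\infty,\cdot)\neq0$.} We claim that, after a cover, $F$ is zero or equal to $e^{-\alpha\cdot\tau}F'$ with $F'\in\cA$ and $F'(\infty,\cdot)\neq0$. We prove this by induction on $m$, the case $m=0$ being empty. If $F\neq0$, the set $\{\alpha:F_\alpha\neq0\}$ is nonempty by Lemma~\ref{l:QA}(2). It has finitely many minimal elements by Dickson's Lemma, because a finitely generated monoid in $[0,\infty)$ is ordered like a subset of $\IN$. Apply Lemma~\ref{l:order} to the differences of these elements. A chart with fewer than $m$ long variables is handled by induction. Any other chart is linear and invertible, with nonnegative coefficients. It acts injectively and monotonically on the exponents, so the new set of exponents has a least element. The claim then follows from Lemma~\ref{l:QA}(3).

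We may thus assume that $F(\infty,\cdot)\neq0$. If $F$ is not a unit, then $d\geq1$, and after a linear change of $w$ the function $w_d\mapsto F(\infty,0,w_d)$ vanishes to a finite order $r\geq1$. We now argue by induction on $r$, the case $r=0$ being that of a unit.

\emph{Step 2: preparation.} Solve $\partial_{w_d}^{r-1}F=0$ for $w_d$ and translate by (E1). Taylor's formula gives
$$F=w_d^rU+\sum_{i=2}^rb_iw_d^{r-i},$$
where $U$ is a unit and where the $b_i\in\cA$ are independent of $w_d$ and vanish at $o$. By the induction on $m+d$, a cover in the variables other than $w_d$ makes all the $b_i$ normal. If they are all zero, (E2) finishes the proof. Otherwise, write each nonzero $b_i$ as $e^{-i\beta^{(i)}\cdot\tau}$ times a unit. By Lemma~\ref{l:order}, we may assume that the $\beta^{(i)}$ are totally ordered. If $\beta$ is the least one, then $\beta\neq0$ and
\begin{equation}\label{e:prepared}
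F=w_d^rU+\sum_{i=2}^re^{-i\beta\cdot\tau}c_iw_d^{r-i},
\end{equation}
where the $c_i\in\cA$ are independent of $w_d$ and do not all vanish at $o$.

\emph{Step 3: lowering the order.} Choose $j$ with $\beta_j>0$, and apply (E4) with $\delta=\beta_j$. In the first two charts, $F$ is $e^{-r\beta_j\tau_j'}$ times a unit. In the chart indexed by $c\in\IR$, one has $F=e^{-r\beta_j\tau_j}F'$ with
$$F'=(c+w_d')^rU+\sum_{i=2}^re^{-i\beta'\cdot\tau}c_i(c+w_d')^{r-i},$$
where $\beta'$ is $\beta$ with its $j$-th entry replaced by $0$. If $\beta'\neq0$ and $c\neq0$, then $F'$ is a unit. If $\beta'\neq0$ and $c=0$, then $F'$ has the form~\eqref{e:prepared} with fewer nonzero entries in $\beta$, and we repeat this step. If $\beta'=0$, the restriction of $F'$ to the $w_d'$-axis through $o$ is $P(c+w_d')$, where
$$P(X)=U(o)X^r+\sum_{i=2}^rc_i(o)X^{r-i}.$$
This polynomial has no term in $X^{r-1}$ and is not a multiple of $X^r$. It therefore has no root of multiplicity $r$, and the induction on $r$ applies.
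\end{proof}

\section{The space of orbit segments}\label{s:segments}

A \textbf{segment} is a triple $(p,q,t)$ with $t\geq0$ and $q=\varphi^t(p)$. A \textbf{slab} is a set $f^{-1}([c,c'])$, where $c<c'$ are regular values enclosing exactly one critical value. A map with values in $M$ belongs to a class if its components in a local chart do. In case (A), we use analytic charts of $M$.

\subsection{Long segments near a critical point}

\begin{lemm}\label{l:long}
Let $(p_0,q_0,\infty)$ be a limit in $M\times M\times[0,\infty]$ of segments contained in a slab. Then $p_0\in W^s(a)$ and $q_0\in W^u(a)$ for some critical point $a$. There is a smooth map $w=(w_s(p),w_u(q))$ with values in $\IR^n$, defined near $(p_0,q_0)$ and vanishing there, with the following properties.
\begin{enumerate}
\item The segments close to $(p_0,q_0,\infty)$ are parametrized by $(t,w)$ in a box.
\item The endpoints $p(t,w)$ and $q(t,w)$ are of class $\Slog$, with exponents in $\Gamma(a)$. The map $w\mapsto(p,q)(\infty,w)$ is a local parametrization of $W^s(a)\times W^u(a)$, inverse to $w$.
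\item They are of class $\cS$ for a smooth Morse pair. In case \textup{(A)}, one can choose $w$ so that they are of class $\cA$.
\end{enumerate}
\end{lemm}

\begin{proof}
\emph{Localization.} The forward orbit of $p_0$ and the backward orbit of $q_0$ stay in the slab. They converge to critical points $a$ and $a'$ with $f(a)=f(a')$. Fix a small ball $B$ around $a$. An orbit going from a smaller concentric ball to the outside of $B$ increases $f$ by a definite amount. Hence, if $T_0$ is large, every segment close to $(p_0,q_0,\infty)$ stays in $B$ between the times $T_0$ and $t-T_0$. In particular $a'=a$. Set $\tau=t-2T_0$.

Take coordinates $z=(x,y)$ on $B$ in which the linear part $A=A_s\oplus A_u$ of $V$ is diagonal, with $A_s<0<A_u$. We consider the boundary value problem
\begin{equation}\label{e:BVP}
\dot z=V(z)\ \text{ on }[0,\tau],\qquad x(0)=x,\qquad y(\tau)=y.
\end{equation}
It has at most one solution in $B$. Indeed, for the difference $(\delta x,\delta y)$ of two solutions, the quantity $|\delta y|^2-|\delta x|^2$ has derivative at least $\epsilon(|\delta x|^2+|\delta y|^2)$, and it is $\geq0$ at time $0$ and $\leq0$ at time $\tau$. We let $w$ be $(x,y)$ minus its value $(x_0,y_0)$ at $(p_0,q_0)$. We have to solve~\eqref{e:BVP} for large $\tau$ and to study $y(0)$ and $x(\tau)$.

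\emph{Smooth dependence.} The formal Poincar\'e-Dulac normal form of $V-Az$ contains only resonant terms $z^\alpha\partial_{z_j}$, with $|\alpha|\geq2$ and $\alpha\cdot\chi=\chi_j$. By Dickson's Lemma, the monoid $\{\beta\in\IN^n:\beta\cdot\chi=0\}$ has finitely many nonzero generators $\beta_1,\ldots,\beta_N$, and the resonant terms are products of finitely many of them by monomials in the $z^{\beta_i}$. By Borel's Lemma and Chen's Theorem, there are thus smooth coordinates in which $V-Az$ is a finite sum of terms
\begin{equation}\label{e:terms}
h(z^{\beta_1},\ldots,z^{\beta_N})z^\alpha\partial_{z_j},\qquad h\text{ smooth},\quad|\alpha|\geq2,\quad\alpha\cdot\chi=\chi_j.
\end{equation}
For a smooth Morse pair, we take the sum to be empty. The subspaces $\{y=0\}$ and $\{x=0\}$ are invariant, so they are the local stable and unstable manifolds.

Each $z^{\beta_i}$ involves both $x$ and $y$. We can therefore write $V=V_s(x)+V_u(y)+Y$, where $V_s$ and $V_u$ are polynomial resonant vector fields in $x$ and in $y$, and where $Y$ is a sum of terms~\eqref{e:terms} in which $z^\alpha$ involves both $x$ and $y$. The fields $V_s$ and $V_u$ are triangular. Their flows are $e^{tA_s}N_s^t$ and $e^{tA_u}N_u^t$, where $N_s^t$ and $N_u^t$ are flows that are polynomial in time and space. Set
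$$x(r\tau)=e^{r\tau A_s}N_s^{r\tau}(\xi(r)),\qquad y(r\tau)=e^{(r-1)\tau A_u}N_u^{(r-1)\tau}(\eta(r)),\qquad0\leq r\leq1.$$
Write $z^\alpha=x^{\alpha'}y^{\alpha''}$ and $\chi=(\chi',\chi'')$. By the resonance relation, the exponential factors in $r\tau$ cancel in the equation for $(\xi,\eta)$. A term of $Y$ contributes $h$ times a polynomial in $(r,\tau,\xi,\eta)$, times $e^{-\tau\alpha''\cdot\chi''}$ if $z_j$ is stable and times $e^{\tau\alpha'\cdot\chi'}$ if $z_j$ is unstable. Likewise, each $z^{\beta_i}$ becomes a polynomial times $e^{-\tau\beta_i''\cdot\chi''}$. Hence
$$\frac{d}{dr}(\xi,\eta)=W(r,\xi,\eta,u(\tau)),$$
where $u$ is a finite list of monomials with exponents in $\Gamma(a)\setminus\{0\}$, and where $W$ is smooth and vanishes for $u=0$. By the implicit function theorem at $u=0$, the conditions $\xi(0)=x$ and $\eta(1)=y$ have a solution which is smooth in $(x,y,u)$. The corresponding orbit stays in $B$ if $T_0$ is large. Finally,
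\begin{equation}\label{e:exit}
x(\tau)=e^{\tau A_s}N_s^\tau(\xi(1)),\qquad y(0)=e^{-\tau A_u}N_u^{-\tau}(\eta(0))
\end{equation}
are of class $\Slog$ and vanish at $\tau=\infty$. Composing with $\varphi^{\pm T_0}$ gives (1) and (2). For a smooth Morse pair, no power of $\tau$ appears.

\emph{Holomorphic extension.} Assume (A), and now use analytic coordinates $(x,y)$ with diagonal linear part to define $w$. At $t=\infty$, the new $w$ is related to the old one by a local diffeomorphism. By the inverse function theorem, $p$ and $q$ are still of class $\cS$ in the new variables.

Write $V=Az+(Q_s,Q_u)$ with $Q=O(|z|^2)$ holomorphic, and let $c=\min_j|\chi_j|$. Fix a real $T\geq0$, and let $\tau$ belong to the rectangle
$$T<\re\tau<T+2,\qquad|\im\tau|<e^{cT/2}.$$
On the polygonal path $0\to T/2\to\tau-T/2\to\tau$, consider the equations
\begin{align*}
x(s)&=e^{sA_s}x+\int_0^se^{(s-r)A_s}Q_s(z(r))dr,\\
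y(s)&=e^{(s-\tau)A_u}y-\int_s^\tau e^{(s-r)A_u}Q_u(z(r))dr.
\end{align*}
Let $\rho(s)$ equal $e^{-cs}$, $e^{-cT/2}$ and $e^{-c(\tau-s)}$ on the three sides of the path. The kernels are bounded by $e^{-c|\re(s-r)|}$, and
$$e^{-c|\re(s-r)|}\rho(r)\leq\rho(s),\qquad\int\rho(r)|dr|\leq\frac2c+3.$$
So there is $\delta>0$, independent of $T$, such that for complex $|x|,|y|\leq\delta$ the right-hand side is a contraction of $\{|z|\leq2\delta\rho\}$ for the norm $\sup|z|/\rho$. After an affine parametrization of the three sides, its fixed point is holomorphic in $(\tau,x,y)$. For real data, it is the solution of~\eqref{e:BVP}.

The intersection of two rectangles is empty, or is convex and contains a real interval. Hence $y(0)$ and $x(\tau)$ glue to bounded holomorphic functions on the union of the rectangles, which contains $\IH_R$ for $R$ large. Taking $T_0$ so large that $|x_0|,|y_0|<\delta$, we find that they are in $\cA$. The maps $\varphi^{\pm T_0}$ are analytic, and (3) follows.
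\end{proof}

Suppose that $n=2$ and that $a$ is a saddle with exponents $-\lambda<0<\mu$. Then $N_s$ and $N_u$ are the identity. Since the axes are invariant, $\xi(1)$ is divisible by $x$ and $\eta(0)$ by $y$. So~\eqref{e:exit} becomes
\begin{equation}\label{e:saddle}
x(\tau)=e^{-\lambda\tau}xU,\qquad y(0)=e^{-\mu\tau}yU',\qquad\text{with units }U,U'.
\end{equation}

\subsection{Broken orbits}\label{ss:broken}
By a fixed finite partition of unity, it is enough to study forms $\psi_i$ supported in $f^{-1}(I_i)$, where $I_1$ and $I_2$ are compact intervals. We take them shorter than half of the least distance between two critical values. We can then divide $M$ into slabs along regular values outside $I_1\cup I_2$. If $I_2$ lies in a lower slab than $I_1$, the correlation vanishes. Otherwise, let $c_1<\cdots<c_{s-1}$ be the dividing values between $I_1$ and $I_2$, where $s\geq1$.

Let $\cT$ be the set of segments which start in the interior of the first of these $s$ slabs and end in the interior of the last one. The map $(q,t)$ identifies $\cT$ with an open subset of $M\times[0,\infty)$. Cutting a segment at the levels $c_l$ embeds $\cT$ in the compact space $X:=(M\times M\times[0,\infty])^s$. Apart from the open conditions on the two ends, the image is the set of $s$-tuples of segments $(p_l,q_l,t_l)$ such that
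\begin{equation}\label{e:match}
f(q_l)=c_l,\qquad p_{l+1}=q_l,\qquad1\leq l<s.
\end{equation}
The total time is $t=\sum_lt_l$. Let $\cK\subset X$ be the closure of the set of elements of $\cT$ with $f(p_1)\in I_1$ and $f(q_s)\in I_2$.

Fix a point of $\cK$ at which $m\geq1$ of the times $t_l$ are infinite. The other times are then positive. For each of these $m$ \emph{long} segments, we use the variables of Lemma~\ref{l:long}. This gives distinct critical points $a_1,\ldots,a_m$ and long variables $\tau_1,\ldots,\tau_m$. For each other segment, we use centered coordinates for $(p_l,t_l)$ as bounded variables. Near our point, $\cT$ is then identified with the zero set $Z$ of a system $G=0$, namely~\eqref{e:match}, in a box. The traces of smaller boxes on $Z$ correspond to neighborhoods of the point. The system is of class $\Slog$ in general, $\cS$ for a smooth Morse pair, and $\cA$ in case (A).

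\begin{prop}\label{p:cover}
Under \textup{(A)}, \textup{(B)} or \textup{(C)}, the set $Z$, minus a subset of measure zero in $\cT$, is covered by charts of class $\Slog$. They are of class $\cS$ for a smooth Morse pair. In case \textup{(C)}, one chart suffices. It leaves the $\tau_i$ unchanged, and its monomials in $\tau_i$ have exponents in $\Gamma(a_i)$.
\end{prop}

\begin{proof}
\emph{Case} (A). Apply Proposition~\ref{p:resolution} to the sum of the squares of the components of $G$. The image of each chart is contained in $Z$ or disjoint from $Z$. The charts of the first kind cover $Z$.

\emph{Case} (C). Group the equations~\eqref{e:match} according to the gaps before, between and after the long segments. At $\tau=\infty$, different groups involve disjoint sets of bounded variables. Consider the group between two consecutive long segments $l<l'$, attached to $a_i$ and $a_{i+1}$. Its unknowns are $q_l\in W^u(a_i)$, the $(p_j,t_j)$ for $l<j<l'$, and $p_{l'}\in W^s(a_{i+1})$. The field $V$ is tangent to these two manifolds and transverse to the regular levels. Hence the equations
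$$f(q_l)=c_l,\quad p_{l+1}=q_l,\quad f(q_{l+1})=c_{l+1},\quad\ldots,\quad f(q_{l'-1})=c_{l'-1}$$
have independent differentials, and they leave $q_{l'-1}$ free in $W^u(a_i)\cap\{f=c_{l'-1}\}$. Adding the last equation $p_{l'}=q_{l'-1}$ gives a regular system exactly when $W^u(a_i)$ and $W^s(a_{i+1})$ are transverse along the connecting orbit. The first and last groups are always regular, by the same argument with $M$ in place of one of the two manifolds. So $\partial_wG(o)$ is surjective, and the implicit function theorem gives the chart.

\emph{Case} (B). For $n=1$ the flow is Morse-Smale, so let $n=2$. A group fails to be regular only if $a_i$ and $a_{i+1}$ are both saddles. In that case, take a first integral $\varrho$ of $V$ near a long compact arc of the connecting orbit, with $\varrho=0$ on the arc and $d\varrho\neq0$. Write the last equation of the group in the coordinates $(f,\varrho)$. All the equations of the group except $\varrho(p_{l'})=\varrho(q_{l'-1})$ have independent differentials.

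Near the two ends of the arc, $\varrho$ is a nonvanishing multiple of the coordinate $x$ at $a_i$, respectively of the coordinate $y$ at $a_{i+1}$. As $\varrho$ is constant along orbits,~\eqref{e:saddle} shows that, given the other equations, the remaining one is equivalent to
\begin{equation}\label{e:connection}
x_ie^{-\lambda_i\tau_i}=U_i\,y_{i+1}e^{-\mu_{i+1}\tau_{i+1}}.
\end{equation}
Here $U_i$ is a unit, $-\lambda_i<0<\mu_i$ are the exponents of $a_i$, and $(x_i,y_i)$ are the data of~\eqref{e:BVP} at $a_i$. Let $G'=0$ be the system formed by all the equations other than~\eqref{e:connection}. Then $\partial_wG'(o)$ is surjective.

The factor $x_i$ is a unit when the segment starts on a regular level. It can vanish at $o$ only if $i=1$ and the whole orbit starts at $a_1$. In that case $x_1$ is one of the bounded variables, and $G'(\infty,\cdot)$ does not depend on it. We apply (E2) to $x_1$ and discard the chart $x_1=0$, whose segments lie on the curve $W^u(a_1)$ and have measure zero. We do the same with $y_m$ if needed. This adds at most two long variables, and $\partial_wG'(o)$ remains surjective.

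Now either the signs in~\eqref{e:connection} exclude all solutions, or taking logarithms turns these equations into $\ell_i(\tau)=h_i(\tau,w)$, with $h_i$ in the class. The linear forms $\ell_i$ are independent, since the forms $\lambda_i\tau_i-\mu_{i+1}\tau_{i+1}$ are. Apply Lemma~\ref{l:order} to them. Each chart is an invertible affine change of variables $\tau\leftrightarrow(\tau',v)$, where $v$ denotes the new bounded variables. If some $\ell_i$ still depends on $\tau'$, it tends to infinity at $o$, and there is no solution in a small box. Otherwise, the $\ell_i$ are affine functions of $v$ with independent differentials, while $h_i$ and $G'$ do not depend on $v$ at $\tau'=\infty$. The Jacobian of the whole system in $(w,v)$ at $o$ is then block triangular and surjective. The zero set is thus empty in a small box, or is covered by one chart given by the implicit function theorem. We conclude by composing the covers.
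\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

\subsection{Meromorphic continuation}
We keep the notation of paragraph~\ref{ss:broken}, and write $p=p_1$ and $q=q_s$. For $\re z$ large,
$$\hC_{\psi_1,\psi_2}(z)=\int_{\cT}e^{-zt}\,dt\wedge p^*\psi_1\wedge q^*\psi_2.$$
At each point of $\cK$ with an infinite time, Proposition~\ref{p:cover} gives finitely many charts and cutoffs such that $\sum_j(\sigma_j)_*\theta_j=1$ almost everywhere on $\cT$ near that point. At each other point, take a neighborhood on which $t$ is bounded. Choose a finite partition of unity near $\cK$ subordinate to these neighborhoods, made of smooth functions $\vartheta$ that do not depend on $t_l$ near $t_l=\infty$. None of these choices depends on the forms.

The pieces on which $t$ is bounded contribute entire functions that are bounded on vertical strips. The charts are injective immersions into $\cT$. Those of dimension less than $n+1$ have images of measure zero, and the others are open embeddings of connected boxes. What remains is therefore a finite sum of integrals
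\begin{equation}\label{e:piece}
\pm\int\theta\;\sigma^*\big(\vartheta\,e^{-zt}\,dt\wedge p^*\psi_1\wedge q^*\psi_2\big)
\end{equation}
over boxes of dimension $n+1$, in which we again call the variables $(\tau,w)$. One has $t\circ\sigma=\sum_ir_i\tau_i+h$, with $r_i\in\IK$, $r_i\geq0$ and $h$ in the class. The function $\vartheta\circ\sigma$ is in the class too, because $\vartheta$ is a smooth function of $e^{-\gamma t_l}$ for any $\gamma>0$. In case (C), all the $r_i$ equal $1$, and $\theta$ and $\vartheta$ can be written with the exponents in $\Gamma(a_i)$ that are already in use.

In local coordinates, $\sigma^*(p^*\psi_1\wedge q^*\psi_2)$ is a sum of terms $h_0\,dh_1\wedge\cdots\wedge dh_n$ with all the $h_j$ in the class. Expand the Jacobian determinant of $(t,h_1,\ldots,h_n)$. In the column $\partial_{\tau_i}$, everything carries a monomial in $\tau_i$ as a factor, except the constant $r_i$ in the first row. So~\eqref{e:piece} is a finite sum of integrals of the form treated in the next Lemma, in which $J$ omits at most one index. The Lemma is proved in appendix~\ref{a:Laplace}.

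\begin{lemm}\label{l:Laplace}
Let $r\in[0,\infty)^m$, and let $J\subset\{1,\ldots,m\}$ contain every $j$ with $r_j=0$. Let $h$ be of the form~\eqref{e:class}, let $\theta$ be a cutoff, and let $v_j$ be a monomial in $\tau_j$ for each $j\in J$. Denote by $\Gamma_i$ the monoid generated by the exponents of all the monomials in $\tau_i$ involved. Then
$$I(z):=\int e^{-z(r\cdot\tau+h)}\,\theta\prod_{j\in J}v_j\;d\tau\,dw,\qquad\re z>0,$$
extends meromorphically to $\IC$, with poles in $-\bigcup_{r_i>0}\Gamma_i/r_i$. Their orders are bounded in terms of $r$ and of the list of monomials. The order at $0$ is at most $m-|J|$. If no monomial contains a power of $\tau$, the order at $-\lambda$ is at most $|\{i:r_i>0,\ r_i\lambda\in\Gamma_i\}|$.

On a vertical strip with small discs around these points removed, $|I(z)|\leq C(1+|z|)^N$, where $N$ does not depend on $\theta$ and $C$ is controlled by finitely many derivatives of the smooth function defining $\theta$.
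\end{lemm}

Let $\Gamma$ be the monoid generated by all the $\Gamma_i/r_i$ that occur. It is finitely generated and contained in $\IK\cap[0,\infty)$. We have shown that $\hC_{\psi_1,\psi_2}$ is meromorphic with poles in $-\Gamma$. Let $D(\lambda)\geq0$ be least such that the order at $-\lambda$ is at most $D(\lambda)+1$ for all forms. The pole at $0$ is at most simple. For a smooth Morse pair, every order is at most the number of long variables in a chart, hence at most $n+1$. In case (C), one has $r_i=1$ and $\Gamma_i\subset\Gamma(a_i)$ with distinct $a_i$. This proves the three items of the Theorem.

\subsection{The expansion}
On each vertical strip and away from the poles, we have obtained
$$|\hC_{\psi_1,\psi_2}(z)|\leq C(1+|z|)^N\|\psi_1\|_{\mathcal{C}^N}\|\psi_2\|_{\mathcal{C}^N}.$$
Hence the coefficient of $(z+\lambda)^{-l-1}$ in the Laurent series at $-\lambda$ has the form $\int_M\pi^{(l)}_{\lambda,k}(\psi_1)\wedge\psi_2$, with $\pi^{(l)}_{\lambda,k}$ continuous. Since $C_{\psi_1,\psi_2}'=C_{\psi_1,\Lie\psi_2}$, one has
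\begin{equation}\label{e:recursion}
z\hC_{\psi_1,\psi_2}(z)=C_{\psi_1,\psi_2}(0)+\hC_{\psi_1,\Lie\psi_2}(z).
\end{equation}
Comparing polar parts gives $\pi^{(l+1)}_{\lambda,k}=(\lambda-\Lie)\pi^{(l)}_{\lambda,k}$. We set $\pi_{\lambda,k}:=\pi^{(0)}_{\lambda,k}$.

Choose $\Lambda'>\Lambda$ such that $(\Lambda,\Lambda']$ does not meet $\Gamma$. Iterating~\eqref{e:recursion} $N+2$ times shows that
$$\hC_{\psi_1,\psi_2}(z)-\frac{C_{\psi_1,\psi_2}(0)}{z+\Lambda'+1}=O(|z|^{-2})$$
as $|\im z|\to\infty$ in a vertical strip. The Laplace inversion integral of the left-hand side converges absolutely, and we can move it to the line $\re z=-\Lambda'$. The residues give the sum in~\eqref{e:main}, and the remaining terms are $O(e^{-\Lambda't})$. \qed

\section{Proof of Theorems~\ref{t:counter} and~\ref{t:new}}\label{s:examples}

We write $A\asymp B$ if $A/B$ lies between two positive constants. In this section $z$ is real, and the constants are uniform for $z$ in a bounded interval.

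\subsection{Positive correlations along a connection}
Let $a$ and $b$ be critical points and let $\Sigma$ be a regular level between $f(a)$ and $f(b)$. Assume that every nonconstant orbit in $W^u(a)$ or in $W^s(b)$ meets $\Sigma$. For a small $\delta>0$, set $\Sigma_-=\{f=f(a)-\delta\}$ and $\Sigma_+=\{f=f(b)+\delta\}$. Let $g_\pm\geq0$ be smooth functions on $\Sigma_\pm$, supported close to $W^s(a)\cap\Sigma_-$ and to $W^u(b)\cap\Sigma_+$ respectively. For $s\in\Sigma$, let $t_\pm(s)>0$ be the time between $s$ and $\Sigma_\pm$ along the orbit. We regard $g_\pm$ as functions on $\Sigma$, equal to zero when the orbit does not meet $\Sigma_\pm$.

Take a bump function $\kappa\geq0$ supported near $0$. In the flow coordinates $\varphi^r(s_\pm)$, $s_\pm\in\Sigma_\pm$, set $\psi_1=g_-(s_-)\kappa(r)$ and $\psi_2=g_+(s_+)\kappa(r)\,dr\,ds_+$. Then $C_{\psi_1,\psi_2}\geq0$ and
$$\hC_{\psi_1,\psi_2}(z)=\int\kappa(r)e^{-zr}dr\int\kappa(r)e^{zr}dr\int_{\Sigma_+}g_-g_+e^{-z(t_-+t_+)}ds_+.$$
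The Jacobian of the map $\Sigma\to\Sigma_+$ is $\asymp\exp\int_0^{t_+}\dv V$. On the support of $g_+$, the orbit spends a bounded time away from $b$, and its distance to $b$ at time $t$ is $O(e^{-\epsilon t}+e^{-\epsilon(t_+-t)})$. The Jacobian is thus $\asymp e^{t_+\dv V(b)}$, and
\begin{equation}\label{e:positive}
\hC_{\psi_1,\psi_2}(z)\asymp\int_\Sigma g_-g_+\,e^{-zt_-}e^{(\dv V(b)-z)t_+}ds.
\end{equation}
Suppose that this is finite for $z>z_0$ and tends to infinity as $z\downarrow z_0$. If it is $\asymp(z-z_0)^{-1}$ and Theorem~\ref{t:main} applies, then $z_0$ is a simple pole. If it is $o((z-z_0)^{-1})$, there is no meromorphic extension.

\subsection{The upright torus}
Here $g=du^2+(4+\cos u)^2dv^2$ and $f=(4+\cos u)\sin v$. The exponents are $(1,1/5)$ at the minimum and $(-1,-1/5)$ at the maximum. They are $(-1,1/3)$ at the saddle $a=(\pi,-\pi/2)$ and $(1,-1/3)$ at the saddle $b=(\pi,\pi/2)$. The circle $u=\pi$ consists of two connections from $a$ to $b$. Take $g_\pm=1$ near the invariant manifolds, and let $x$ be a coordinate on $\Sigma=\{f=0\}$ centered at a connection. By~\eqref{e:saddle}, $e^{-t_-}\asymp|x|\asymp e^{-t_+}$. Since $\dv V(b)=2/3$, we get, for $z$ slightly larger than $-1/6$,
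$$\hC(z)\asymp\int_0^1x^{2z-2/3}dx\asymp(z+1/6)^{-1}.$$
This proves Theorem~\ref{t:new}(1).

\subsection{A flat tangency}
On $\IS^1\times\IS^{n-1}$, take $f=2H-\cos\theta$, where $H$ is the height function of the unit sphere. Let $a=(\pi,\text{south pole})$ and $b=(0,\text{north pole})$. The level $\Sigma=\{f=0\}$ is diffeomorphic to $\IS^1\times\IS^{n-2}$. For the product metric, $W^u(a)$ and $W^s(b)$ meet it along $\{\theta=\pi\}$ and $\{\theta=0\}$. Perturb the metric slightly so that all the Lyapunov exponents become rationally independent. The two hypersurfaces of $\Sigma$ remain graphs over $\IS^{n-2}$. Choose coordinates $(x,v)\in\IS^1\times\IS^{n-2}$ in which the first one is $\{x=0\}$.

Let $E:\IS^{n-2}\to[0,1)$ be smooth, vanish only at one point $v=0$, and equal $\exp(-|v|^{-2(n-2)})$ near that point. Inserting an isotopy of $\Sigma$ in the region $0<f<1/2$, as in~\cite[Lemma~4.7]{Mil}, we obtain a vector field $V'$ for which $W^s(b)\cap\Sigma=\{x=E(v)\}$. It equals $V$ outside that region and satisfies $df(V')>0$ inside. It is the gradient of $f$ for a metric $g'$, equal to $g$ outside the region: declare $V'$ orthogonal to $\ker df$, and set $g'=g$ on $\ker df$ and $g'(V',V')=df(V')$.

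Let $-\lambda$ be the negative exponent at $a$ and $\mu$ the positive exponent at $b$, and write $\dv V(b)=\mu-\lambda'$ with $\lambda'>0$. Set $y=x-E(v)$. Each of $W^s(a)\cap\Sigma_-$ and $W^u(b)\cap\Sigma_+$ consists of two points. Take $g_-$ and $g_+$ equal to $1$ near the points reached from the sides $x>0$ and $y>0$, and to $0$ near the two others. In linearizing charts, one sees that $e^{-t_-}\asymp x^{1/\lambda}$ and $e^{-t_+}\asymp y^{1/\mu}$. So~\eqref{e:positive} is comparable to
$$\iint(y+E(v))^{z/\lambda}\,y^{(z+\lambda')/\mu-1}\,dy\,dv,$$
taken over small $v$ and small $y>0$. Set $\epsilon=z/\lambda+(z+\lambda')/\mu$. At the point where $\epsilon=0$, one has $z+\lambda'>0$. For small $\epsilon>0$, we split the inner integral at $y=E(v)$ and find that it is $\asymp\min(1/\epsilon,|\log E(v)|)$. Therefore
$$\hC(z)\asymp\int\min\big(\epsilon^{-1},|v|^{-2(n-2)}\big)dv\asymp\epsilon^{-1/2}.$$
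This proves Theorem~\ref{t:counter}(1).

\subsection{Two flows on the flat torus}
On $\IT^3=(\IR/2\pi\mathbb{Z})^3$, and for $\nu\in\{2,\sqrt2\}$, set
\begin{align*}
f={}&-\sqrt3\cos\theta-\tfrac12\cos\theta\,(\sin^2x_1+\nu\sin^2x_2)\\
&+(1+\cos\theta)\sin^2x_1\sin x_2+(2-\cos x_1-\cos x_2)^2P,
\end{align*}
where $P$ is a trigonometric polynomial of degree at most $2$. The circle $\{x=0\}$ is invariant. It contains two critical points, $a$ at $\theta=0$ and $b$ at $\theta=\pi$, with exponents $(\sqrt3,-1,-\nu)$ and $(-\sqrt3,1,\nu)$. The rest of it consists of two connections, which are the nonconstant orbits of $W^u(a)$ and of $W^s(b)$.

At a point off the circle, the $2$-jet of $f$ can be prescribed arbitrarily by the choice of $P$. The critical jets whose Hessian has rationally dependent eigenvalues form a countable union of semialgebraic sets of codimension at least $4$. By Sard's Theorem, we can thus fix $P$ so that the exponents at each critical point off the circle are rationally independent. In particular, $f$ is Morse.

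If $\nu=\sqrt2$, the exponents at $a$ and at $b$ are rationally independent too, so (A) holds. If $\nu=2$, the only resonant term at $a$ or $b$ is $x_1^2\partial_{x_2}$. The cubic part of $f$ is $2x_1^2x_2$ at $a$ and zero at $b$. By Chen's Theorem, $V$ is then linearizable at $b$, and is smoothly conjugate at $a$ to
\begin{equation}\label{e:node}
\dot\theta=\sqrt3\,\theta,\qquad\dot x_1=-x_1,\qquad\dot x_2=-2x_2+2x_1^2.
\end{equation}

From now on, we label an orbit close to one of the connections in two ways. We use the two stable coordinates $x$ of the normal form at $a$, on a section where the unstable coordinate is constant. We also use the two unstable coordinates $y$ of the linearizing chart at $b$, on a similar section. Measuring $t_\pm$ from these sections changes them by bounded amounts.

In the original coordinates, the linearized flow normal to the circle is diagonal, with rates $-\cos\theta$ and $-\nu\cos\theta$. Its first axis is the line of slowest growth, both as $t\to-\infty$ and as $t\to+\infty$. This line is the $x_1$-axis of the normal form at $a$, and the $y_1$-axis at $b$. Hence
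\begin{equation}\label{e:transition}
y_1=c_1x_1+O(|x_2|+|x|^2),\qquad y_2=c_2x_2+O(|x|^2),\qquad c_1c_2\neq0.
\end{equation}
Set $N(x)=|x_1|+|x_2|^{1/\nu}$. Since $1<\nu\leq2$, we get $e^{-t_+}\asymp N(y)\asymp N(x)$. For large $L\in\IN$, the shell $\{e^{-L-1}<N(x)\leq e^{-L}\}$ has area $\asymp e^{-(1+\nu)L}$, and $\dv V(b)=1+\nu-\sqrt3$. Up to a bounded term, the contribution of each connection to~\eqref{e:positive} is therefore comparable to
\begin{equation}\label{e:shells}
\sum_Le^{-\epsilon L}J_L,\qquad\epsilon=2z+\sqrt3,
\end{equation}
where $J_L$ is the average of $g_-g_+(e^{-t_-}/N)^z$ over the shell.

\subsubsection{The case $\nu=2$}
Take $g_\pm=1$ near the invariant manifolds, and let $z\in[-0.9,-0.8]$. This interval contains $-\sqrt3/2$ in its interior. Solving~\eqref{e:node} backwards gives
$$e^{-t_-}\asymp|x_1|+|x_2-2t_-x_1^2|^{1/2}.$$
It follows that $(1+t_-)^{-1/2}N\lesssim e^{-t_-}\lesssim(1+t_-)^{1/2}N$, so that $t_-\asymp L$ on the shell. As $z<0$, the upper bound gives $J_L\gtrsim L^{z/2}\geq L^{-1/2}$.

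On the part of the shell where $|x_1|\geq L^{-1/4}e^{-L}$, the term $2t_-x_1^2$ dominates $x_2$, and $e^{-t_-}\gtrsim L^{1/4}N$. On the other part, we use $e^{-t_-}\gtrsim|x_1|$. This gives
$$J_L\lesssim L^{z/4}+\int_0^{L^{-1/4}}u^zdu\lesssim L^{-1/40}.$$
By~\eqref{e:shells}, $\epsilon^{-1/2}\lesssim\hC(z)\lesssim\epsilon^{-39/40}$ as $\epsilon\downarrow0$. This proves Theorem~\ref{t:counter}(2) for $n=3$. For $n>3$, add $\sum_j\cos\theta_j$ on a factor $\IT^{n-3}$, take $\psi_1$ independent of the new variables, and multiply $\psi_2$ by the normalized volume form of that factor. The correlation function is unchanged.

\subsubsection{The case $\nu=\sqrt2$}
Now $e^{-t_-}\asymp N(x)$. The nonconstant orbits in $W^s(a)$ form a circle, which is the quotient of $\IR^2\setminus\{0\}$ by the dilations $(e^tx_1,e^{\nu t}x_2)$. The same is true of $W^u(b)$. Since $1<\nu<2$, the errors in~\eqref{e:transition} are $o(N)$ and $o(N^\nu)$. So, as $x\to0$, an orbit that arrives close to the class of $x$ leaves close to the class of $(c_1x_1,c_2x_2)$. The two connections define in this way two homeomorphisms $h$ and $h'$ between the circles.

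For any integer $r$, choose distinct points $e_1,\ldots,e_r$ on the first circle with $h'(e_i)\neq h(e_j)$ for $i\neq j$. Take $g_-^i$ concentrated near $e_i$ and $g_+^j$ concentrated near $h(e_j)$, positive at these points, and let $\psi_1^i$ and $\psi_2^j$ be the associated forms. For $i\neq j$, the product $g_-^ig_+^j$ vanishes near both connections, so the correlation has compact support. For $i=j$, it is bounded below on a fixed proportion of each shell around the first connection. Then~\eqref{e:shells} is $\asymp1/\epsilon$, and $-\sqrt3/2$ is a simple pole. The matrix $\big(\int_M\pi_{\sqrt3/2,0}(\psi_1^i)\,\psi_2^j\big)_{i,j}$ is thus diagonal and invertible. As $r$ is arbitrary, this proves Theorem~\ref{t:new}(2).

\subsection{The degree $n$ is attained}
On $\IS^1$, let $f=-\frac14\cos2\theta$. The flow is $\dot x=x$ in the coordinate $x=\tan\theta$, and $\dot y=-y$ in the coordinate $y=1/x$. Let $\kappa$ be a bump function equal to $1$ near $0$. Take $\psi_1=x\kappa(x)$ supported near $\theta=0$, and $\psi_2=-\kappa(y)dy$ supported near $\theta=\pi/2$. Then
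$$C_{\psi_1,\psi_2}(t)=e^{-t}\int_0^\infty\kappa(e^{-t}x)\kappa(1/x)\frac{dx}{x}=e^{-t}(t+O(1)).$$
The product of $n$ copies of this example proves Theorem~\ref{t:new}(3).

\appendix

\section{Proof of Lemma~\ref{l:QA}}\label{a:PL}

We start with a Phragm\'en-Lindel\"of principle with parameters.

\begin{lemm}\label{l:PL}
Let $U\subset\IC^N$ be open and connected, and let $F$ be holomorphic on $\IH_R\times U$, with $R\geq1$ and $|F(\tau,p)|\leq C|\tau|^K$. Suppose that $F(\tau,p)=O(e^{-\beta\tau})$ as $\tau\to+\infty$ along the reals, for each $p$ in a nonempty open subset of $U\cap\IR^N$. Then $|F|\leq C'|\tau|^{K'}e^{-\beta\re\tau}$ on some $\IH_{R'}\times U$. If the assumption holds for every $\beta$, with a subset that may depend on $\beta$, then $F=0$.
\end{lemm}

\begin{proof}
Set $\kappa(\zeta)=\zeta+4R\log(\zeta+8R)$ for $\re\zeta\geq0$. One has $\re\kappa\geq4R\log|\zeta+8R|$ and $1+|\im\kappa|\leq2|\zeta+8R|$, so $\kappa$ takes values in $\IH_R$. Conversely, let $\tau\in\IH_{R'}$ with $R'$ large. The map $\zeta\mapsto\tau-4R\log(\zeta+8R)$ is a contraction of $\{\re\zeta\geq1,\ |\zeta|\leq2|\tau|\}$ into itself, so $\tau=\kappa(\zeta)$ for some $\zeta$ in this set.

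The function $G(\zeta,p)=F(\kappa(\zeta),p)(\zeta+8R)^{-K-2}$ is $O(|\zeta+8R|^{-2})$. By Fourier inversion on the imaginary axis,
$$G(\zeta,p)=\int_0^\infty e^{-s\zeta}k(s,p)ds,$$
where $k$ is bounded, continuous, and holomorphic in $p$. For $p$ in the given real set, the function $\int_0^\beta e^{(\beta-s)\zeta}k(s,p)ds$ is entire of exponential type and bounded on both axes. By the Phragm\'en-Lindel\"of Theorem in the four quadrants it is constant, and it tends to $0$ at $-\infty$. So $k(s,p)=0$ for $0\leq s\leq\beta$. By analytic continuation, this holds for all $p\in U$. Hence $|G|\leq Ce^{-\beta\re\zeta}$ for $\re\zeta\geq1$, which gives the bound. If $\beta$ is arbitrary, then $k=0$.
\end{proof}

We claim the following. \emph{If $F\in\cA$, $\beta\geq0$ and $G=e^{\beta\tau_1}F\in\cS$, then $G$ and $G|_{\tau_1=\infty}$ are in $\cA$, and their difference is $O(e^{-\epsilon\re\tau_1})$ on a complex box.}

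Indeed, apply Lemma~\ref{l:PL} to $F$, with all the variables other than $\tau_1$ as parameters. It shows that $G$ is polynomially bounded in $\tau_1$ on a complex box. By Cauchy's estimates, so is $\partial_{\tau_1}G$. As $G\in\cS$, this derivative is $O(e^{-2\epsilon\tau_1})$ on a real box, for some $\epsilon>0$. By Lemma~\ref{l:PL} again, it is $O(|\tau_1|^{K'}e^{-2\epsilon\re\tau_1})$ on a complex box, hence $O(e^{-\epsilon\re\tau_1})$ on a smaller one. Integrating along horizontal half-lines proves the claim. The limit does not depend on $\im\tau_1$, because the derivative tends to $0$ on vertical segments moving to the right.

Now let $F\in\cA$. For every $\beta\in\IK\cap(0,\infty)$, Taylor's formula in the monomials in $\tau_1$ gives
$$F=\sum_{\gamma<\beta}F^\gamma e^{-\gamma\tau_1}+e^{-\beta\tau_1}G_\beta,$$
where the sum is finite, where $F^\gamma\in\cS$ does not depend on $\tau_1$, and where $G_\beta\in\cS$. By the claim and by induction on $\gamma$, all the $F^\gamma$ and $G_\beta$ are in $\cA$. Repeating this in the other long variables proves (1).

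We prove (2) by induction on $m$. If all the $F_\alpha$ vanish, then all the $F^\gamma$ vanish by induction. So $F=O(e^{-\beta\tau_1})$ on a real box for every $\beta$, and $F=0$ by Lemma~\ref{l:PL}. Under the assumption of (3), part (2) shows that $F^\gamma=0$ for $\gamma<\beta_1$, so that $e^{\beta_1\tau_1}F\in\cA$. The other variables are treated in turn. \qed

\section{Proof of Lemma~\ref{l:Laplace}}\label{a:Laplace}

Fix $\Lambda>0$ and set $P=\{i:r_i>0\}$. The amplitude $A_z=e^{-zh}\theta\prod_jv_j$ equals $\Phi_z(u,w)\prod_jv_j$. For $z$ in a vertical strip, each derivative of $\Phi_z$ is polynomially bounded in $z$ on the relevant compact set.

For each $i\in P$ in turn, expand $\Phi_z$ by Taylor's formula to a high order in the monomials in $\tau_i$. This writes $A_z$ as a finite sum of terms. Each term is a smooth function of $(u,w)$ times a product of monomials, and for each $i\in P$ it satisfies one of two alternatives:
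\begin{itemize}
\item it depends on $\tau_i$ only through a factor $\tau_i^le^{-\gamma\tau_i}$, with $\gamma\in\Gamma_i$ and $\gamma\leq r_i\Lambda+1$;
\item it contains a factor $\tau_i^le^{-\gamma\tau_i}$ with $\gamma>r_i\Lambda+1$.
\end{itemize}
Let $l_i(\gamma)$ be the largest power of $\tau_i$ in a product of the given monomials with total exponent $\gamma$. It is finite, and $l_i(0)=0$. Set
$$Q_i(s)=\prod_{\gamma\in\Gamma_i,\ \gamma\leq r_i\Lambda+1}(s+\gamma)^{l_i(\gamma)+1},$$
where the factor $\gamma=0$ is omitted if $i\in J$, since it cannot occur in that case. The operator $Q_i(\partial_{\tau_i})$ kills the terms satisfying the first alternative for $i$. Hence
$$\Big|\prod_{i\in P}Q_i(\partial_{\tau_i})A_z\Big|\leq C(1+|z|)^N\prod_{i\in P}e^{-(r_i\Lambda+1)\tau_i}\prod_{j\notin P}|v_j|.$$
The amplitude vanishes outside a box, so there is no boundary term when we integrate by parts for $\re z>0$:
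$$\prod_{i\in P}Q_i(r_iz)\,I(z)=\int e^{-zr\cdot\tau}\prod_{i\in P}Q_i(\partial_{\tau_i})A_z\;d\tau\,dw.$$
The right-hand side is holomorphic for $\re z>-\Lambda$, and polynomially bounded on vertical strips in that half plane. Dividing by the polynomials gives all the assertions. \qed

\end{document}
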